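\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oL}{\overline{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sE}{\mathscr{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

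\title{Quenched Large Deviations for Random Walks in Random Environments under Optimal Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quenched large deviation principle for random walks on $\Z^d$, $d\ge2$, in a stationary ergodic environment, provided that the logarithms of the nearest-neighbor transition probabilities belong to the Lorentz space $L^{d-1,1}$. The jumps may be unbounded. Earlier results for general ergodic environments need bounded jumps and a moment of order larger than $d$. Our condition is optimal: every tail that violates it dominates the tail of an environment in which the principle fails. For nearest-neighbor walks in elliptic i.i.d.\ environments we show that no moment is needed. The proof uses the duality method of Kosygina, Rezakhanlou and Varadhan in the form given to it by Jing and Zhang, where a non-local operator is made to act on a stationary gradient. We do not require the resulting super-correctors to be uniformly sublinear. It is enough to control them on most coordinate hyperplanes, or on a percolation cluster.

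\bigskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 60K37, 60F10, 35B27.
\end{abstract}

\maketitle

\section{Introduction}

We consider the following non-local Hamilton-Jacobi-Bellman (HJB) equation on the lattice $\Z^d$, $d\ge2$:
\begin{equation}\label{HJB}
u(k+1,x)-u(k,x)=\log\sum_{z\in\Z^d}\pi(\tau_x\omega,z)\,e^{u(k,x+z)-u(k,x)}.
\end{equation}
Here $\omega$ is a random environment, $\tau_x$ is the shift by $x$, and $\pi(\omega,\cdot)$ is a probability distribution on $\Z^d$. The equation is attached to the random walk in random environment $(X_k)$, which jumps from $x$ to $x+z$ with probability $\pi(\tau_x\omega,z)$. Indeed, $e^{u(k,x)}$ is the expectation of $e^{u(0,X_k)}$ for the walk started at $x$. Homogenization of \eqref{HJB} at the origin is therefore another way of stating the \emph{quenched large deviation principle} (LDP) for $X_n/n$. We ask how small the transition probabilities may be before this principle breaks down. Their smallness is measured by
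\begin{equation*}
\ell(\omega):=\max_{e\in\cU}\big(-\log\pi(\omega,e)\big),\qquad \cU:=\{\pm e_1,\dots,\pm e_d\}.
\end{equation*}

In dimension one the quenched LDP is due to Greven and den Hollander \cite{GH}, and to Comets, Gantert and Zeitouni \cite{CGZ}. In higher dimensions Zerner \cite{Ze} proved it for nestling i.i.d.\ environments with $\bE\,\ell^d<\infty$, and Varadhan \cite{Va} for ergodic environments with bounded $\ell$. Rosenbluth \cite{Ro} transferred to the lattice the minimax method that Kosygina, Rezakhanlou and Varadhan \cite{KRV} had introduced for viscous HJB equations. He obtained the LDP, with a variational formula, for nearest-neighbor walks in ergodic environments with $\bE\,\ell^{\gamma}<\infty$ for some $\gamma>d$. Under this moment condition, Yilmaz \cite{Yi} and Rassoul-Agha and Sepp\"al\"ainen \cite{RS} treated bounded jumps and empirical measures. In \cite{RSY} the moment condition is replaced by a uniform bound on sums along lattice segments, which for i.i.d.\ environments still forces $\bE\,\ell^d<\infty$. The exponent $d$ enters the minimax proofs because they use a corrector that is sublinear uniformly over large boxes.

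Recently Jing and Zhang \cite{JZ} extended the method of \cite{KRV} to HJB equations with a stable jump operator. They write the jump operator in terms of line integrals of the gradient. The operator then makes sense on stationary curl-free fields and survives the weak limit that produces a super-corrector. One of their two alternative hypotheses is again that this gradient has a moment larger than the dimension. In this paper we use their device for the nonlinear operator in \eqref{HJB}, we dispense with uniform sublinearity, and we find the exact condition on the tail of $\ell$.

\subsection*{Notations and assumptions}
Let $(\Omega,\mathscr F,\bP)$ be a probability space with an ergodic group $\{\tau_x\}_{x\in\Z^d}$ of measure preserving maps, and let $\pi$ be measurable. We write $\bE$ for the expectation under $\bP$. The law of the walk started at $0$ in the environment $\omega$ is $P^\omega$, with expectation $E^\omega$, and $Z_k=X_k-X_{k-1}$. We set $|x|=\max_i|x_i|$, $\|p\|=\sum_i|p_i|$ and $B_n=\{x\in\Z^d:|x|\le n\}$. The following hypotheses will be used.
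\begin{itemize}
\item[{\bf (A1)}] The environment is elliptic, that is, $\ell<\infty$ almost surely.
\item[{\bf (A2)}] For every $\lambda>0$, $\Gamma(\lambda):=\esssup_\omega\sum_z\pi(\omega,z)e^{\lambda|z|}<\infty$.
\item[{\bf (B)}] $\ell$ belongs to the Lorentz space $L^{d-1,1}(\Omega)$, that is,
\[
\int_0^\infty\bP(\ell>t)^{\frac1{d-1}}\dd t<\infty .
\]
\item[{\bf (C)}] The walk is nearest-neighbor, meaning that $\pi(\omega,\cdot)$ is supported in $\cU$. Moreover, for some integer $L\ge0$, the restrictions of $x\mapsto\pi(\tau_x\omega,\cdot)$ to any two sets at distance larger than $L$ are independent.
\end{itemize}
Assumptions {\bf (A1)} and {\bf (A2)}, together called {\bf (A)}, are in force throughout. Bounded jumps satisfy {\bf (A2)}. Assumption {\bf (B)} holds if $\bE\,\ell^\gamma<\infty$ for some $\gamma>d-1$, and for $d=2$ it says exactly that $\bE\,\ell<\infty$. Assumption {\bf (C)} covers all i.i.d.\ nearest-neighbor environments.

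\subsection{Main results}
The effective Hamiltonian $\oH$ and the effective Lagrangian $\oL$ below are deterministic. They are defined in \eqref{EffH}.

\begin{thm}\label{thm:main}
Assume {\bf (A)} and one of {\bf (B)}, {\bf (C)}. Then $\oL$ is convex with compact sublevel sets, and the following holds for $\bP$-almost every $\omega$. For all open sets $O$ and closed sets $F$ in $\R^d$,
\begin{align}
\liminf_{n\to\infty}\frac1n\log P^\omega(X_n/n\in O)&\ge-\inf_O\oL,\label{LDlow}\\
\limsup_{n\to\infty}\frac1n\log P^\omega(X_n/n\in F)&\le-\inf_F\oL.\label{LDup}
\end{align}
Moreover, $\frac1n\log E^\omega e^{p\cdot X_n}\to\oH(p)$ for every $p\in\R^d$.
\end{thm}

The second theorem shows that no weaker bound on the tail of $\ell$ can replace {\bf (B)}.

\begin{thm}\label{thm:sharp}
Let $\psi:[0,\infty)\to(0,1]$ be nonincreasing with $\int_0^\infty\psi(t)^{1/(d-1)}\dd t=\infty$. There is a stationary ergodic elliptic nearest-neighbor environment with $\bP(\ell>t)\le\psi(t)$ for all $t\ge2\log(2d)$ such that, almost surely,
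\begin{equation}\label{fail}
\limsup_{n\to\infty}\frac1n\log P^\omega\Big(X_n\cdot e_1\ge\frac{3n}4\Big)=0,\qquad
\liminf_{n\to\infty}\frac1n\log P^\omega\Big(X_n\cdot e_1>\frac n2\Big)\le-\frac18 .
\end{equation}
In particular, $X_n/n$ satisfies no LDP at speed $n$, even with a rate function depending on $\omega$.
\end{thm}

Taking $\psi(t)=(t\log t)^{1-d}$ for large $t$, we see that $\bE\,\ell^{d-1}<\infty$ is not sufficient when $d\ge3$, and that no moment of order less than one is sufficient when $d=2$. Thus the critical moment is $d-1$ and not $d$. We know of no earlier result that covers ergodic environments with at most $d$ moments, or all elliptic i.i.d.\ environments. The inclusion of unbounded jumps also appears to be new. Our results concern the position of the walk, and we make no claim about empirical measures.

Several ingredients come from elsewhere. The entropy formula for $\oL$ and the scheme of the lower bound are those of \cite{KRV,Ro,Yi}. The gain of one dimension by a Sobolev inequality on hypersurfaces is an idea of Bella and Sch\"affner \cite{BS}, who used spheres in their invariance principle for random conductances. Lorentz conditions for cocycles go back to Boivin and Derriennic \cite{BD}. Moving each site to a nearby percolation cluster in order to avoid moment assumptions is classical in first passage percolation \cite{CD,Ke}, and Mourrat \cite{Mo} did this for walks in random potentials. The minimax method was run on percolation clusters in \cite{BMO}. Randomly shifted periodic structures on well separated scales are a familiar source of counterexamples; see for instance \cite{BBT}.

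\subsection*{Organization of the paper}
Section \ref{sec:prelim} expresses the operator in \eqref{HJB} through stationary gradients, and Section \ref{sec:eff} defines $\oH$ and $\oL$. Section \ref{sec:lower} contains the sublinearity estimate on hyperplanes and the lower bound \eqref{LDlow}. Super-correctors are built in Section \ref{sec:super}, without any moment assumption. In Section \ref{sec:upper} we prove the upper bound, first under {\bf (B)} and then under {\bf (C)}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminaries on the non-local operator}\label{sec:prelim}

\subsection{Stationary gradients and line integrals}
A \emph{cocycle} is a measurable function $V:\Z^d\times\Omega\to\R$ such that, almost surely,
\[
V(x+y,\omega)=V(x,\omega)+V(y,\tau_x\omega)\qquad\text{for all }x,y\in\Z^d .
\]
Its \emph{gradient} is the random vector $v=(V(e,\cdot))_{e\in\cU}$. Vectors of this form are called \emph{curl-free}. The cocycle is recovered from $v$ as the line integral
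\begin{equation}\label{line}
V(z,\omega)=\fR v(z,\omega):=\sum_{j=1}^m v(x_j-x_{j-1},\tau_{x_{j-1}}\omega)
\end{equation}
along any nearest-neighbor path $0=x_0,\dots,x_m=z$. For $g:\Omega\to\R$ we put $\fD g(e,\omega)=g(\tau_e\omega)-g(\omega)$, so that $\fR\fD g(z,\omega)=g(\tau_z\omega)-g(\omega)$.

The sum in \eqref{line} is finite. Hence an almost sure limit of curl-free vectors is curl-free, and all the line integrals converge almost surely with it.

\subsection{The operator as a function of the gradient}
In the spirit of \cite[Section 2.2]{JZ}, we define for $p\in\R^d$, an integer $R\ge1$ and a curl-free $v$,
\[
\fH_p^Rv(\omega):=\log\sum_{|z|\le R}\pi(\omega,z)\,e^{p\cdot z+\fR v(z,\omega)},\qquad \fH_pv:=\sup_R\fH^R_pv .
\]
These expressions are convex in $v$ and nondecreasing in $R$. The inequality $\fH_pv\le c$ says that $p\cdot x+\fR v(x,\omega)+ck$ is a super-solution of \eqref{HJB}. Although jumps of all lengths are involved, the unknown consists of only $2d$ random variables, and the inequality bounds each of them.

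\begin{lem}\label{lem:basic}
Let $v$ be curl-free and $V=\fR v$.
\begin{itemize}
\item[(1)] If $\fH^1_pv\le f$ almost surely for some random variable $f\ge0$, then
\[
|v(e,\omega)|\le\|p\|+(\ell+f)(\omega)+(\ell+f)(\tau_e\omega),\qquad e\in\cU .
\]
\item[(2)] If $\fH_pv\le c$ almost surely for some constant $c$, then almost surely
\[
E^\omega e^{p\cdot X_k+V(X_k,\omega)}\le e^{ck},\qquad k\ge0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Keeping only the term $z=e$ in the sum gives $v(e,\cdot)\le\|p\|+\ell+f$. The lower bound in (1) follows from $v(e,\omega)=-v(-e,\tau_e\omega)$. For (2), set $u(x)=p\cdot x+V(x,\omega)$. The hypothesis at $\tau_x\omega$ and the cocycle identity give
\begin{equation}\label{superharm}
\sum_z\pi(\tau_x\omega,z)\,e^{u(x+z)}\le e^{c+u(x)},\qquad x\in\Z^d.
\end{equation}
It remains to iterate, using $u(0)=0$.
\end{proof}

\section{The definition of the effective Hamiltonian}\label{sec:eff}

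\subsection{Stationary flows of the environmental process}
A \emph{stationary flow} is a measurable $\mu:\Omega\times\Z^d\to[0,\infty)$ with $\bE\sum_z\mu(\cdot,z)=1$ and
\begin{equation}\label{FP}
\bE\sum_z\mu(\cdot,z)\,\fR\fD g(z,\cdot)=0\qquad\text{for all }g\in L^\infty(\Omega).
\end{equation}
This is the Fokker-Planck equation in divergence form: if each jump is routed along a lattice path, the resulting flux through unit edges is divergence-free. Put $\rho=\sum_z\mu(\cdot,z)$. Then \eqref{FP} says that $\rho\dd\bP$ is invariant for the environmental process $\tau_{X_k}\omega$ of the walk with jump law $q=\mu/\rho$.

The cost of replacing $\pi$ by $q$ is
\[
\Ent(\mu):=\bE\sum_z\mu(\cdot,z)\log\frac{\mu(\cdot,z)}{\rho\,\pi(\cdot,z)}\in[0,\infty].
\]
It is the relative entropy of two probability measures on $\Omega\times\Z^d$ that depend linearly on $\mu$, so it is convex in $\mu$. Let $\sE$ be the convex set of stationary flows with finite entropy. The entropy inequality and {\bf (A2)} give
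\begin{equation}\label{entineq}
\lambda\,\bE\sum_z\mu(\cdot,z)|z|\le\Ent(\mu)+\log\Gamma(\lambda).
\end{equation}
Hence each $\mu\in\sE$ has a mean velocity $b(\mu):=\bE\sum_z\mu(\cdot,z)z$.

The set $\sE$ contains a flow that charges every unit edge, however heavy the tail of $\ell$ is. Since $\ell\ge\log(2d)$, we may define
\begin{equation}\label{mu0}
\mu_0(\omega,e)=\frac{c_0}{\ell(\omega)+\ell(\tau_e\omega)}\quad\text{for }e\in\cU,\qquad\mu_0(\omega,z)=0\quad\text{otherwise},
\end{equation}
where $c_0$ normalizes the mass. The symmetry $\mu_0(\tau_e\omega,-e)=\mu_0(\omega,e)$ yields \eqref{FP}, and $\Ent(\mu_0)\le\bE\sum_e\mu_0(\cdot,e)\ell\le2dc_0$.

\subsection{The effective Hamiltonian and the effective Lagrangian}
We define
\begin{equation}\label{EffH}
\oH(p):=\sup_{\mu\in\sE}\big(p\cdot b(\mu)-\Ent(\mu)\big),\qquad
\oL(\zeta):=\sup_{p\in\R^d}\big(p\cdot\zeta-\oH(p)\big).
\end{equation}

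\begin{prop}\label{prop:L}
The function $\oH$ is finite and convex, and $\oL$ is convex with compact sublevel sets. For every open set $O$,
\[
\inf_O\oL=\inf\{\Ent(\mu):\mu\in\sE,\ b(\mu)\in O\}.
\]
\end{prop}

\begin{proof}
We have $\oH>-\infty$ because $\sE\neq\emptyset$, and $\oH(p)\le\log\Gamma(\lambda)$ for $\|p\|\le\lambda$ by \eqref{entineq}. Thus $\oL(\zeta)\ge|\zeta|-\log\Gamma(1)$, and $\oL$ is convex and lower semicontinuous. The function $I(\zeta)=\inf\{\Ent(\mu):\mu\in\sE,\ b(\mu)=\zeta\}$ is convex, nonnegative and not identically infinite, and its Legendre transform is $\oH$. So $\oL$ is the lower semicontinuous envelope of $I$. The two have the same infimum over open sets.
\end{proof}

\section{Sublinearity and lower bounds}\label{sec:lower}

\subsection{Sublinearity on hyperplanes}
In this subsection $C$ depends only on the dimension. We use Wiener's ergodic theorem for averages over $B_n$ and the associated maximal inequality
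\[
\bP\Big(\sup_n\frac1{|B_n|}\sum_{x\in B_n}|f|\circ\tau_x>s\Big)\le\frac{C\,\bE|f|}s;
\]
see \cite[Chapter 6]{Kr}. For a function $f$ on a lattice cube, $|\nabla f|(y)$ denotes the largest value of $|f(y')-f(y)|$ over the nearest neighbors $y'$ of $y$ in the cube.

\begin{lem}\label{lem:pot}
Let $1\le k\le d$, let $Q\subset\Z^k$ be a cube and let $x\in Q$. For $f:Q\to\R$ and $A\subset Q$,
\[
\frac1{|Q|}\sum_{y\in Q}|f(x)-f(y)|\le C\sum_{y\in Q}\frac{|\nabla f|(y)}{(1+|x-y|)^{k-1}},\qquad
\sum_{y\in A}\frac1{(1+|x-y|)^{k-1}}\le C|A|^{1/k}.
\]
\end{lem}

\begin{proof}
Join $x$ to each $y\in Q$ by a coordinatewise monotone lattice path that stays within distance $C$ of the segment $[x,y]$. If this path visits a site at distance $r\ge1$ from $x$, then $y$ lies in a cone of aperture $C/r$ determined by that site. Such a cone contains at most $C|Q|r^{1-k}$ points of $Q$. Summing the increments of $f$ along all the paths gives the first bound. The second sum is largest when $A$ consists of the $|A|$ lattice points closest to $x$, and then it is at most $C|A|^{1/k}$.
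\end{proof}

\begin{prop}\label{prop:sub}
Let $v$ be curl-free, and suppose that $\fD g_j\to v$ in $L^1(\Omega)$ for some $g_j\in L^\infty(\Omega)$. Put $V=\fR v$ and $G=\max_e|v(e,\cdot)|$. Let $k\in\{d-1,d\}$, and assume that $\int_0^\infty\bP(G>t)^{1/k}\dd t<\infty$. Then, almost surely,
\begin{align}
&\lim_{n\to\infty}\frac1{n^2}\sum_{j=-n}^n\ \max_{x\in B_n,\ x_i=j}|V(x,\omega)|=0\quad\text{for }1\le i\le d,&&\text{if }k=d-1,\label{subhyp}\\
&\lim_{n\to\infty}\frac1n\max_{x\in B_n}|V(x,\omega)|=0,&&\text{if }k=d.\label{subunif}
\end{align}
\end{prop}

The case $k=d$ is known from \cite{BD}. We include it because the proof is the same.

\begin{proof}
\emph{Step 1. Sublinearity in the mean.} For $f\ge0$ in $L^1(\Omega)$, the ergodic theorem applied to dyadic boxes gives
\[
\limsup_{n\to\infty}\frac1n\sum_{y\in B_n}\frac{f(\tau_y\omega)}{(1+|y|)^{d-1}}\le C\,\bE f .
\]
Apply Lemma \ref{lem:pot} in $B_n$, with $x=0$, to the cocycle $\fR(v-\fD g_j)$. Since $\fR\fD g_j$ is bounded, we obtain
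\[
\limsup_{n\to\infty}\frac1{n^{d+1}}\sum_{x\in B_n}|V(x,\omega)|\le C\,\bE\max_e|(v-\fD g_j)(e,\cdot)| .
\]
Letting $j\to\infty$ shows that $\sum_{B_n}|V|=o(n^{d+1})$ almost surely.

\emph{Step 2. The maximum over a section.} Let $\mathcal S_n=\{B_n\}$ if $k=d$. If $k=d-1$, fix $i$ and let $\mathcal S_n$ consist of the sections $B_n\cap\{x_i=j\}$, $|j|\le n$. In both cases $\mathcal S_n$ is a partition of $B_n$ into $(2n+1)^{d-k}$ cubes of dimension $k$.

Fix $K>0$ and $\delta\in(0,1)$. Put $m=\lceil\delta n\rceil$ and $A_t=\{y:G(\tau_y\omega)>t\}$. Each point of $S\in\mathcal S_n$ lies in a subcube of $S$ of side $m$. We apply Lemma \ref{lem:pot} in that subcube, with $|\nabla V|\le K+\int_K^\infty\mathbf 1_{A_t}\dd t$, and find
\[
\max_S|V|\le m^{-k}\sum_S|V|+CKm+C\int_K^\infty|A_t\cap S|^{1/k}\dd t .
\]
Let $a_n(t)=|A_t\cap B_n|/|B_n|$. Averaging over $S$ and using the concavity of $s\mapsto s^{1/k}$, we get
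\begin{equation}\label{section}
\frac1{n|\mathcal S_n|}\sum_{S\in\mathcal S_n}\max_S|V|\le\frac{C}{\delta^kn^{d+1}}\sum_{B_n}|V|+\frac{CKm}n+C\int_K^\infty a_n(t)^{1/k}\dd t .
\end{equation}

\emph{Step 3. The contribution of large gradients.} We claim that, almost surely,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_K^\infty a_n(t)^{1/k}\dd t=0 .
\end{equation}
If $k=1$, the integral is the average of $(G-K)^+\circ\tau_y$ over $B_n$. It converges to $\bE(G-K)^+$, and the claim follows. If $k\ge2$, put $a^*(t)=\sup_na_n(t)$. By the maximal inequality,
\[
\bE\,a^*(t)^{1/k}\le\int_0^\infty\min\big\{1,Cs^{-k}\bP(G>t)\big\}\dd s\le C\,\bP(G>t)^{1/k}.
\]
Hence $\int_0^\infty a^*(t)^{1/k}\dd t$ is almost surely finite, which proves \eqref{tail}. To conclude, let $n\to\infty$, then $\delta\to0$, then $K\to\infty$ in \eqref{section}.
\end{proof}

\subsection{The lower bound}

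\begin{prop}\label{prop:lower}
Under {\bf (A)}, almost surely \eqref{LDlow} holds for all open sets $O$.
\end{prop}

\begin{proof}
It suffices to treat a countable base of open sets, so we fix $O$. By Proposition \ref{prop:L}, it is then enough to show that the left side of \eqref{LDlow} is almost surely at least $-\Ent(\mu)$, for each fixed $\mu\in\sE$ with $b(\mu)\in O$. Replace $\mu$ by $(1-t)\mu+t\mu_0$ with $t>0$ small, where $\mu_0$ is given by \eqref{mu0}. By convexity of the entropy, we may thus assume that $\mu(\cdot,e)>0$ almost surely for all $e\in\cU$. In particular $\rho>0$.

Let $Q^\omega$ be the law of the walk with jump law $q=\mu/\rho$. If $\omega$ has law $\rho\dd\bP$, then $(\tau_{X_{k-1}}\omega,Z_k)_{k\ge1}$ is a stationary Markov chain with marginal $\mu$. We check its ergodicity by the argument of Kozlov \cite{Ko}. A bounded harmonic function of this chain has the form $h(\tau_z\omega)$, where $h=\sum_zq(\cdot,z)\,h\circ\tau_z$. By \eqref{FP} with $g=h^2$,
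\[
\bE\sum_z\mu(\cdot,z)(h\circ\tau_z-h)^2=2\,\bE[\rho h^2]-2\,\bE[\rho h^2]=0 .
\]
So $h\circ\tau_e=h$ for all $e\in\cU$, and $h$ is constant.

Birkhoff's theorem now shows that, for $\bP$-almost every $\omega$ and $Q^\omega$-almost surely,
\[
\frac{X_n}n\to b(\mu),\qquad Y_n:=\frac1n\sum_{k=1}^n\log\frac{q(\tau_{X_{k-1}}\omega,Z_k)}{\pi(\tau_{X_{k-1}}\omega,Z_k)}\to\Ent(\mu).
\]
For $\eps>0$, a change of measure gives
\[
P^\omega(X_n/n\in O)\ge e^{-n(\Ent(\mu)+\eps)}\,Q^\omega\big(X_n/n\in O,\ Y_n\le\Ent(\mu)+\eps\big),
\]
and the last probability tends to one.
\end{proof}

\section{Approximate super-correctors}\label{sec:super}

Fix $p\in\R^d$. We look for a curl-free $v$ with $\fH_pv\le\oH(p)$. Only {\bf (A)} is assumed in this section. We also fix a weight $w\in L^1(\Omega)$ with $w\ge1$. Under {\bf (B)} we will take $w=1$, and under {\bf (C)} the weight will count paths through a percolation cluster.

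\subsection{Convex analysis}

\begin{lem}\label{lem:minimax}
For every $R\ge1$,
\[
\inf_{g\in L^\infty(\Omega)}\bE\Big[w\,\big(\fH^R_p\fD g-\oH(p)\big)^+\Big]=0 .
\]
\end{lem}

\begin{proof}
On the space $Y=L^1(w\dd\bP;\R^{B_R})$ consider
\[
\Phi(\xi)=\bE\Big[w\Big(\log\sum_{|z|\le R}\pi(\cdot,z)e^{p\cdot z+\xi_z}-\oH(p)\Big)^+\Big].
\]
This functional is finite, convex, Lipschitz and nondecreasing in each $\xi_z$. Let $Y_0$ be the subspace of vectors $(\fR\fD g(z,\cdot))_{|z|\le R}$ with $g\in L^\infty(\Omega)$. Suppose that $c:=\inf_{Y_0}\Phi>0$.

Separate the open convex set $\{(\xi,t):t>\Phi(\xi)\}$ from the affine space $Y_0\times\{c\}$ by the Hahn-Banach theorem. The separating hyperplane is not vertical, because $\Phi$ is finite everywhere. We obtain functions $\mu_z$ with $\mu_z/w\in L^\infty(\Omega)$ such that
\begin{equation}\label{sandwich}
\Phi(\xi)\ge c+\bE\sum_{|z|\le R}\mu_z\xi_z\quad\text{on }Y,\qquad\bE\sum_{|z|\le R}\mu_z\xi_z=0\quad\text{on }Y_0 .
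\end{equation}
Since $\Phi(t\xi)\le\Phi(0)$ for $\xi\le0$ and all $t>0$, we have $\mu_z\ge0$. Set $\mu_z=0$ for $|z|>R$. The second relation in \eqref{sandwich} is then \eqref{FP}.

Write $\rho=\sum_z\mu_z$ and $\pi_z=\pi(\cdot,z)$. Put $\theta_z=\log(\mu_z/(\rho\pi_z))\in[-\infty,\infty]$, with the conventions $\theta_z=-\infty$ and $\mu_z/\rho=0$ where $\mu_z=0$. Let $\theta_z^m$ be the truncation of $\theta_z$ to $[-m,m]$. Then $\pi_ze^{\theta^m_z}\le\mu_z/\rho+\pi_ze^{-m}$, and the sum of these terms is at most $1+e^{-m}$. Hence $\Phi(\xi)=0$ for
\[
\xi_z=\theta_z^m+\oH(p)-p\cdot z-e^{-m}.
\]
For this choice \eqref{sandwich} reads
\[
p\cdot\bE\sum_z\mu_zz-\bE\sum_z\mu_z\theta_z^m\ge c+\big(\oH(p)-e^{-m}\big)\bE\rho .
\]
In particular $\bE\rho>0$. Let $m\to\infty$, using monotone convergence for $\mu_z(\theta_z^m)^\pm$ and the bound $\mu_z\theta_z^-\le\rho\pi_z$. We find that $\widetilde\mu=\mu/\bE\rho$ belongs to $\sE$ and that
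\[
p\cdot b(\widetilde\mu)-\Ent(\widetilde\mu)\ge\oH(p)+c/\bE\rho .
\]
This contradicts \eqref{EffH}.
\end{proof}

\subsection{Passage to the limit}
Put $c_p=\|p\|+2|\oH(p)|$.

\begin{prop}\label{prop:corr}
There exist a curl-free vector $v$, functions $g_j\in L^\infty(\Omega)$, and a function $r\ge0$ with $\bE[wr]<\infty$, such that almost surely $\fD g_j\to v$ and
\begin{align}
&\fH_pv\le\oH(p),\label{supersol}\\
&|v(e,\omega)|\le c_p+\ell(\omega)+\ell(\tau_e\omega),\label{vbound}\\
&|\fD g_j(e,\omega)|\le c_p+(\ell+r)(\omega)+(\ell+r)(\tau_e\omega).\label{dom}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:minimax}, choose $f_R\in L^\infty(\Omega)$ such that $r_R=(\fH_p^R\fD f_R-\oH(p))^+$ satisfies $\bE[wr_R]\le2^{-R}$. Let $r=\sum_Rr_R$. By Lemma \ref{lem:basic}(1), each $\fD f_R$ obeys the bound \eqref{dom}, whose right side is positive and almost surely finite.

After division by that right side, the sequence $\fD f_R$ is bounded in $L^2(\Omega)$. Weak compactness and Mazur's lemma give finite convex combinations $g_j$ of $\{f_R:R\ge j\}$ for which the quotients converge in $L^2(\Omega)$. Along a subsequence, $\fD g_j$ then converges almost surely. The limit $v$ is curl-free, and \eqref{dom} is preserved under convex combinations.

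For $j\ge R$, convexity and monotonicity in the cutoff give
\[
\fH_p^R\fD g_j\le\oH(p)+\sum_{R'\ge j}r_{R'}.
\]
The left side depends on finitely many line integrals \eqref{line}, so it converges almost surely to $\fH_p^Rv$. Thus $\fH^R_pv\le\oH(p)$ for every $R$, which is \eqref{supersol}. Lemma \ref{lem:basic}(1) now gives \eqref{vbound}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

The goal of this section is the following estimate.

\begin{prop}\label{prop:upper}
Assume {\bf (A)} and one of {\bf (B)}, {\bf (C)}. For each $p\in\R^d$, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log E^\omega e^{p\cdot X_n}\le\oH(p).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The properties of $\oL$ and the lower bound are Propositions \ref{prop:L} and \ref{prop:lower}. Take $\omega$ such that, in addition, Proposition \ref{prop:upper} holds for all rational $p$. Chebyshev's inequality gives
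\[
\limsup_{n\to\infty}\frac1n\log P^\omega(|X_n/n-\zeta|\le\delta)\le-p\cdot\zeta+\oH(p)+\delta\|p\| .
\]
Since $\oH$ is continuous, the supremum defining $\oL$ can be restricted to rational $p$. A finite covering then proves \eqref{LDup} for compact sets. The bound $P^\omega(|X_n|>an)\le\Gamma(1)^ne^{-an}$ extends it to closed sets.

Finally, \eqref{LDlow} implies $\liminf_n\frac1n\log E^\omega e^{p\cdot X_n}\ge\sup_\zeta(p\cdot\zeta-\oL(\zeta))=\oH(p)$. Hence the convex functions $\frac1n\log E^\omega e^{p\cdot X_n}$ converge to $\oH(p)$ at rational $p$, and therefore at all $p$.
\end{proof}

\subsection{Reduction to a geometric statement}
Fix $p$, take $v$ from Proposition \ref{prop:corr}, and write $V(x)=\fR v(x,\omega)$. If $V$ were uniformly sublinear, Lemma \ref{lem:basic}(2) would finish the proof. We show that it is enough to know that the walk cannot travel far through sites where $V$ is large.

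Choose an integer $A\ge1$ with $\Gamma(\|p\|+1)e^{-A}\le e^{\oH(p)}$, and let $\cA_n=\{\sum_{k\le n}|Z_k|\le An\}$. Then
\begin{equation}\label{local}
E^\omega\big[e^{p\cdot X_n};\cA_n^c\big]\le e^{-An}\,\Gamma(\|p\|+1)^n\le e^{n\oH(p)}.
\end{equation}
If $\oH(p)<0$, use {\bf (A2)} to choose $R\ge1$ such that $\sum_{|z|\le R}\pi(\cdot,z)\ge e^{\oH(p)/2}$ almost surely. Otherwise set $R=1$.

Given $\eps\in(0,1)$ and $n$, call a site $x$ \emph{bad} if $|V(x)|>\eps n$. The origin is not bad. Let $\sigma$ be the last time $k\le n$ at which $X_k$ is not bad. A step from $x$ to $x+z$ is \emph{admissible} if $|z|\le R$ and $\pi(\tau_x\omega,z)>0$.

\begin{lem}\label{lem:reduce}
Suppose that, almost surely, the following statements hold for all large $n$.
\begin{itemize}
\item[(a)] If $x_0,\dots,x_m$ is a sequence with admissible steps, $x_0\in B_{An}$, and $x_0,\dots,x_{m-1}$ are bad, then $|x_m-x_0|\le\eps n$.
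\item[(b)] $P^\omega(\cA_n,\ |X_n-X_\sigma|>\eps n)\le e^{-A\|p\|n}$.
\end{itemize}
Then $\limsup_n\frac1n\log E^\omega e^{p\cdot X_n}\le\oH(p)+(1+\|p\|)\eps$ almost surely.
\end{lem}

\begin{proof}
By \eqref{local} we may restrict the expectation to $\cA_n$, where the path stays in $B_{An}$. Let $u(x)=p\cdot x+V(x)$.

\emph{Case 1: $\oH(p)<0$.} Here a minimum principle bounds $V$ from below. By \eqref{superharm} and the choice of $R$, from every site $x$ there is an admissible step to a site $y$ with
\[
u(y)\le u(x)+\tfrac12\oH(p)<u(x).
\]
Starting at $x\in B_{An}$ and repeating, we obtain an infinite sequence of distinct sites along which $u$ decreases. By (a), these sites are not all bad, and the first site $y$ that is not bad satisfies $|y-x|\le\eps n$. Since $u(x)\ge u(y)$,
\[
V(x)\ge V(y)-\|p\|\eps n\ge-(1+\|p\|)\eps n\qquad\text{for all }x\in B_{An}.
\]
Lemma \ref{lem:basic}(2) then gives $E^\omega[e^{p\cdot X_n};\cA_n]\le e^{(1+\|p\|)\eps n+n\oH(p)}$.

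\emph{Case 2: $\oH(p)\ge0$.} Here we discard the part of the path after time $\sigma$. On the event $\{|X_n-X_\sigma|\le\eps n\}$,
\[
e^{p\cdot X_n}\le e^{(1+\|p\|)\eps n}e^{u(X_\sigma)}\le e^{(1+\|p\|)\eps n}\sum_{k=0}^ne^{u(X_k)}.
\]
By Lemma \ref{lem:basic}(2) and the sign of $\oH(p)$, the right side has expectation at most $(n+1)e^{(1+\|p\|)\eps n+n\oH(p)}$. On $\cA_n$ we have $e^{p\cdot X_n}\le e^{A\|p\|n}$. So by (b) the rest of $\cA_n$ contributes at most $1\le e^{n\oH(p)}$.
\end{proof}

To prove Proposition \ref{prop:upper}, it remains to verify (a) and (b) for each $\eps\in(0,1)$.

\subsection{The upper bound under assumption (B)}
Take $w=1$. Assumption {\bf (B)} implies $\ell\in L^1(\Omega)$, so \eqref{dom} and dominated convergence give $\fD g_j\to v$ in $L^1(\Omega)$. By \eqref{vbound}, the function $G=\max_e|v(e,\cdot)|$ satisfies
\[
\bP(G>c_p+2t)\le(2d+1)\,\bP(\ell>t).
\]
Hence Proposition \ref{prop:sub} applies with $k=d-1$.

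Choose $\lambda$ with $\lambda\eps\ge A\|p\|+2$. Then choose $\eta>0$ with $\Gamma(\lambda)^\eta\le2$ and $2R\eta\le\eps$. Let $J_i$ be the set of $i$-th coordinates of the bad sites in $B_{(A+1)n}$. By \eqref{subhyp}, almost surely for all large $n$,
\begin{equation}\label{few}
|J_i|\le\eta n,\qquad i=1,\dots,d .
\end{equation}

We prove (a) by induction on $m$. By the induction hypothesis, $x_0,\dots,x_{m-1}$ lie in $B_{(A+1)n}$. Their $i$-th coordinates therefore belong to $J_i$, and consecutive ones differ by at most $R$. So $|x_{m-1}-x_0|\le R\eta n$ by \eqref{few}, and $|x_m-x_0|\le R\eta n+R\le\eps n$ for large $n$.

For (b), suppose that $\cA_n$ occurs and that $|X_n-X_\sigma|>\eps n$. Then $(X_n-X_\sigma)\cdot e>\eps n$ for some $e=\pm e_i$. Let $T$ be the set of times $k\in(\sigma,n]$ at which $X_k\cdot e$ is strictly larger than all its previous values since time $\sigma$. At these times the walk is at bad sites with distinct $i$-th coordinates, so $|T|\le\eta n$. The running maximum of $X_k\cdot e$ increases only at these times, so $\sum_{k\in T}|Z_k|>\eps n$.

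For a deterministic set $T$ with $|T|\le\eta n$, the last inequality has probability at most $\Gamma(\lambda)^{\eta n}e^{-\lambda\eps n}$, by {\bf (A2)} and the Markov property. There are at most $2^n$ such sets. The probability in (b) is thus at most
\[
4^ne^{-\lambda\eps n}\le e^{-A\|p\|n}.
\]
This proves Proposition \ref{prop:upper} under {\bf (B)}.

\subsection{The upper bound under assumption (C)}
Now $v$ need not be integrable. We control $V$ on a percolation cluster on which $\ell$ is bounded.

Two distinct sites are \emph{$*$-adjacent} if $|x-y|=1$. Words without a $*$ refer to nearest-neighbor adjacency. Call $x$ \emph{closed} if $\ell(\tau_x\omega)>K$, and \emph{open} otherwise. A \emph{cluster} is a $*$-connected component of the closed sites. Any $m$ sites include $m/(2L+1)^d$ sites at mutual distance larger than $L$. By {\bf (A1)} and {\bf (C)}, we can therefore fix $K$ so large that any $m$ given sites are all closed with probability at most $(2\cdot3^d)^{-m}$. Then the probability that a given site starts a self-avoiding $*$-path of $m$ closed sites is at most $2^{-m}$. In particular, all clusters are finite.

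The \emph{hull} $\widehat C$ of a cluster $C$ is the complement of the unbounded component of $\Z^d\setminus C$. It is $*$-connected, and it lies in the smallest box containing $C$. If $0\in\widehat C$ and $\diam C=m$, then $B_m$ contains a self-avoiding $*$-path of $m+1$ closed sites. Hence
\begin{equation}\label{peierls}
\bP\big(0\text{ lies in a hull of diameter }m\big)\le(2m+1)^d\,2^{-m}.
\end{equation}
Almost surely each site thus lies in finitely many hulls, and each hull is contained in a maximal one. Let $\cG$ be the set of sites that lie in no hull. All of them are open. The $*$-connected components of $\Z^d\setminus\cG$ will be called \emph{holes}.

We use the following topological fact \cite[Lemma 2.23]{Ke}; see also \cite{Ti}. \emph{If $C\subset\Z^d$ is finite and $*$-connected, then the set $\partial C$ of sites that are $*$-adjacent to $C$ and lie in the unbounded component of $\Z^d\setminus C$ is connected.}

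\begin{lem}\label{lem:holes}
Almost surely, every hole is a hull. The sites outside a hole that are $*$-adjacent to it form a connected subset of $\cG$, which we call its boundary.
\end{lem}

\begin{proof}
Let $\widehat C$ be a maximal hull, and let $y\notin\widehat C$ be $*$-adjacent to some $x\in\widehat C$. A lattice path from $x$ to $y$ inside the unit box spanned by these two sites must meet $C$. So $y\in\partial C$. It therefore suffices to show that $\partial C\subset\cG$, for then the maximal hulls are exactly the holes.

A site $y\in\partial C$ is open, since otherwise it would belong to $C$. Suppose that $y\in\widehat{C'}$ for some cluster $C'$. Then $C'\ne C$, and $y$ lies in a bounded component of $\Z^d\setminus C'$. The union of $C$ with its $*$-neighbors is connected, avoids $C'$ and contains $y$. So it lies in that same bounded component. Hence the unbounded component of $\Z^d\setminus C'$ avoids $C$, which gives $\widehat C\subset\widehat{C'}$. The inclusion is strict because $y\notin\widehat C$. This contradicts maximality.
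\end{proof}

Put $x^*=x$ for $x\in\cG$. For $x\notin\cG$, let $x^*$ be the lexicographically first site on the boundary of the hole containing $x$. Then $x^*(\omega)=x+0^*(\tau_x\omega)$. Let $\Delta(\omega)$ be two plus the largest diameter of a hole that meets $\{0\}\cup\cU$, with $\Delta=2$ if there is no such hole. By \eqref{peierls}, $\Delta$ has all moments.

Two neighboring sites are either both in $\cG$, or both in the same hole, or one is on the boundary of the hole of the other. By Lemma \ref{lem:holes}, for each $e\in\cU$ the sites $0^*$ and $e^*$ are thus joined by a self-avoiding path in $\cG\cap B_\Delta$.

We apply Proposition \ref{prop:corr} with the weight
\[
w(\omega)=\sum_{y\in\Z^d}\mathbf 1\{\Delta(\tau_{-y}\omega)\ge|y|\}.
\]
It satisfies $w\ge1$ and $\bE w=\bE|B_\Delta|<\infty$. By stationarity, $\bE\sum_{y\in B_\Delta}r(\tau_y\omega)=\bE[wr]<\infty$. Define
\[
V^*(x,\omega)=V(x^*)-V(0^*),\qquad g_j^*(\omega)=g_j(\tau_{0^*(\omega)}\omega).
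\]
Then $V^*$ is a cocycle. Let $v^*$ be its gradient. The functions $g_j^*$ are bounded, and
\[
\fD g_j^*(e,\omega)=g_j(\tau_{e^*}\omega)-g_j(\tau_{0^*}\omega)\to v^*(e,\omega)\qquad\text{almost surely}.
\]
Sum \eqref{vbound} and \eqref{dom} along the path from $0^*$ to $e^*$, on which $\ell\le K$. This gives
\[
|v^*(e,\omega)|\le(c_p+2K)|B_\Delta|,\qquad
|\fD g^*_j(e,\omega)|\le(c_p+2K)|B_\Delta|+2\sum_{y\in B_\Delta}r(\tau_y\omega).
\]
So $v^*$ has all moments, and $\fD g_j^*\to v^*$ in $L^1(\Omega)$. Proposition \ref{prop:sub} applies to $v^*$ with $k=d$. Since $V=V^*+V(0^*)$ on $\cG$, we conclude from \eqref{subunif} that
\[
\max_{x\in\cG\cap B_n}|V(x)|=o(n)\qquad\text{almost surely}.
\]

For large $n$, every bad site of $B_{(A+1)n}$ therefore lies in a hole. By \eqref{peierls} and the Borel-Cantelli lemma, for large $n$ every hole that meets this box has diameter at most $\eps n-1$. A nearest-neighbor path of bad sites in the box stays in a single hole. This proves (a), by induction on $m$ as before, and it shows that the event in (b) has probability zero. The proof of Proposition \ref{prop:upper} is complete.

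\section{Optimality of assumption (B)}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. The environment has the form
\begin{equation}\label{env}
\pi(\tau_x\omega,e)=\frac{e^{W(x+e)}}{\sum_{e'\in\cU}e^{W(x+e')}},\qquad e\in\cU,
\end{equation}
for a stationary field $W\ge0$. The walk is attracted to large values of $W$. We give $W$ long thin ridges that rise in the direction $e_1$. A ridge carries the walk almost for free over a distance comparable to its length, but gives no advantage on much larger scales. The divergence of $\int\psi^{1/(d-1)}$ is what allows the flanks of a ridge to be high enough.

Put $\beta(t)=\psi(4t)^{1/(d-1)}$. This function is nonincreasing, $0<\beta\le1$, and $\int_0^\infty\beta=\infty$. Since $\ell\le\log(2d)+2|\nabla W|(0)$, the tail bound in the theorem will follow from
\begin{equation}\label{Wtail}
\bP\big(|\nabla W|(0)>t\big)\le\beta(t)^{d-1},\qquad t>0 .
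\end{equation}

\subsection{Construction of the environment}
Start from $D_0=0$ and $N_0=n_0=1$. At stage $k\ge1$, set
\[
s=D_{k-1}+k,\qquad a=k(D_{k-1}+1),\qquad\beta_k(t)=2^{-k-2}\beta(\max\{t,s\}).
\]
Choose $T\ge s$ with $\int_0^T\beta_k\ge sa+1$. Then choose primes $M=M_k$ and $N=N_k$ with
\[
M>\max\{N_{k-1},\ T,\ 1/\beta_k(T),\ 2^kn_{k-1}\},\qquad aM<N\le2aM ,
\]
which is possible by Bertrand's postulate. Put $D_k=sN$ and $n_k=kD_k$. Both sequences are increasing.

For $t\in[0,T]$ let $r(t)=\lfloor M\beta_k(t)\rfloor\ge1$, and put $r_0=r(0)$. For integers $j\ge0$ define
\[
\gamma(j)=\big|\{t\in[0,T]:r(t)\ge j\}\big|,\qquad h(j)=\gamma(1)+\dots+\gamma(j).
\]
The sequence $\gamma$ is nonincreasing. We have $\gamma(j)\ge s$ for $j\le r_0$, because $r$ is constant on $[0,s]$. Moreover,
\[
h(r_0)=\int_0^Tr(t)\dd t\ge M(sa+1)-T\ge sN/2 .
\]
For $x=(x_1,x')\in\Z\times\Z^{d-1}$, let $\varrho(x)$ be the $\ell^1$ distance from $x'$ to $M\Z^{d-1}$, and set
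\[
w_k(x)=\Big(s\,\dist(x_1,N\Z)-h(\varrho(x))\Big)^+ .
\]
Then $0\le w_k\le D_k$, and $w_k=0$ where $\varrho\ge r_0$. We record two further properties.
\begin{itemize}
\item[(i)] $|\nabla w_k|(x)\le\gamma(\varrho(x))$ for every $x$.
\item[(ii)] If a neighbor $y$ of $x$ satisfies $\varrho(y)=\varrho(x)-1$, then $y$ maximizes $w_k$ among the neighbors of $x$.
\end{itemize}
If $\varrho(x)>r_0$, both are clear, since $w_k$ vanishes at $x$ and at its neighbors. If $\varrho(x)\le r_0$, consider the expression inside the positive part. A step $\pm e_1$ changes it by at most $s\le\gamma(\varrho(x))$. Any other step changes it by at most $\gamma(\varrho(x))$, and the step to $y$ increases it by exactly this amount.

Let $\Omega=\prod_k\big(\Z/N_k\Z\times(\Z/M_k\Z)^{d-1}\big)$ with the product of the uniform measures, and let $\tau_x$ add $x$ in every factor. The primes $M_1<N_1<M_2<\cdots$ are distinct. By the Chinese remainder theorem, $\Z^d$ acts transitively on each finite product of factors, so the action on $\Omega$ is ergodic. Define
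\[
W_k(x)=w_k(x+\omega_k),\qquad W=\sup_kW_k .
\]

The probability that $W_k$ does not vanish on $B_{n_{k-1}+1}$ is at most $(2r_0+2n_{k-1}+3)/M\le6\cdot2^{-k}$. By the Borel-Cantelli lemma, $W$ is almost surely finite everywhere, so \eqref{env} is elliptic. Furthermore, for all large $k$,
\begin{equation}\label{trunc}
W=\max_{j\le k}W_j\quad\text{on }B_{n_k+1}.
\end{equation}

If $|\nabla W_k|(0)>t$, then (i) gives $t<T$ and $\varrho(\omega_k)\le r(t)$. The probability of this is at most
\[
\Big(\frac{2r(t)+1}M\Big)^{d-1}\le\big(3\beta_k(t)\big)^{d-1}\le2^{-k}\beta(t)^{d-1}.
\]
Since $|\nabla W|\le\sup_k|\nabla W_k|$, summing over $k$ proves \eqref{Wtail}.

\subsection{Failure of the large deviation principle}
The walk \eqref{env} is reversible with respect to $m(x)=\sum_{e\in\cU}e^{W(x)+W(x+e)}$. For a reversible nearest-neighbor walk, the Varopoulos-Carne bound \cite{Ca} states that
\[
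P^\omega(X_n=y)\le2\big(m(y)/m(0)\big)^{1/2}e^{-\|y\|^2/(2n)} .
\]
Take $n=n_k$ with $k$ large. By \eqref{trunc}, $m(y)/m(0)\le e^{2D_k}$ on $B_n$, and $D_k=n/k$. Hence
\[
P^\omega(X_n\cdot e_1>n/2)\le2(2n+1)^d\,e^{n/k-n/8}.
\]
This gives the second statement in \eqref{fail}.

For the first statement, consider the event that the first coordinate of $\omega_k$ has a representative in $[1,N_k/4]$. These events are independent, and they have probability at least $1/5$ for large $k$. So infinitely many of them occur almost surely. Take such a $k$, large enough for \eqref{trunc}, and let $n=\lfloor N/5\rfloor$. On $B_{n+1}$ we have
\begin{equation}\label{compare}
W_k\le W\le W_k+D_{k-1}.
\end{equation}

We prescribe a path of $n$ steps. It first takes steps that decrease $\varrho(\cdot+\omega_k)$ by one, until this distance is zero. There are at most $dM\le dN/k$ such steps. By (ii) and \eqref{compare}, each has probability at least $e^{-D_{k-1}}/(2d)$. Since $M(D_{k-1}+1)\le N/k$, this part of the path has probability at least $e^{-CN/k}$, where $C$ depends only on $d$.

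All the remaining steps are equal to $e_1$. Along them the first coordinate of $x+\omega_k$ stays in $[1,9N/20]$. So $W_k(x+e_1)=W_k(x)+s$, while $W_k\le W_k(x)$ at the other neighbors of $x$. By \eqref{compare} and $s=D_{k-1}+k$, each such step has probability at least $(1+2de^{-k})^{-1}$.

For large $k$ the path ends in $\{x_1\ge3n/4\}$. Therefore
\[
P^\omega(X_n\cdot e_1\ge3n/4)\ge\exp\big(-CN/k-2de^{-k}n\big),
\]
which proves the first statement in \eqref{fail}.

Suppose finally that an LDP held for such an $\omega$. By the upper bound and the first statement, the rate function would have infimum zero on the closed set $\{\zeta_1\ge3/4\}$. The lower bound for the open set $\{\zeta_1>1/2\}$ would then contradict the second statement. This completes the proof of Theorem \ref{thm:sharp}.

\end{document}
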